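\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\bf Optimal Sobolev regularity of $\bar\partial$ on Reinhardt domains in $\mathbb C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each $k\in\mathbb Z^+$ and $1<p<\infty$, we determine all bounded pseudoconvex Reinhardt domains in $\mathbb C^2$ on which the $\bar\partial$ equation with $W^{k,p}$ data has $W^{k,p}$ solutions. The criterion is a one-variable Muckenhoupt condition on the boundary near the coordinate axes. It holds at every Sobolev level exactly when the boundary has no logarithmic necks. The Hartogs triangle is a special case.
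\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{2020 Mathematics Subject Classification. Primary 32W05; Secondary 32A07, 26D15.\\
Key words and phrases. Hartogs triangle, Reinhardt domain, $\bar\partial$, Sobolev regularity, Hardy inequality.}

\section{Introduction}

The Hartogs triangle
$$\mathbb H=\{(z_1,z_2)\in\mathbb C^2:|z_1|<|z_2|<1\}$$
is the best known Reinhardt domain with a singular boundary point. Chaumat and Chollet \cite{CC} found a $\bar\partial$-closed form, smooth on $\overline{\mathbb H}$, that has no solution smooth on $\overline{\mathbb H}$, although any single H\"older class can be preserved \cite{CC,MM}. Weighted $L^2$-Sobolev estimates are due to Chakrabarti and Shaw \cite{CS}. Estimates in $L^p$ were obtained by Chen and McNeal \cite{CM} for restricted data, by Zhang \cite{Zh} for $p\ge4$, and by Khanh and Nguyen \cite{KN} for $1<p<\infty$ on all rational Hartogs triangles. The closest result to ours is that of Pan and Zhang \cite{PZ}. For $k\ge1$ and $p>4$ they constructed a solution operator bounded on $W^{k,p}(\mathbb H)$, and showed that no integrability can be gained. Their proof transfers the problem to a product domain; see \cite{YZ} for Sobolev estimates on products.

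Our purpose is to decide, for every $k\ge1$ and $1<p<\infty$, on which Reinhardt domains the theorem of Pan and Zhang holds. Let $\Omega\subset\mathbb C^2$ be a bounded pseudoconvex Reinhardt domain, dilated so as to lie in the unit bidisc. Its logarithmic image $\omega=\{x\in\mathbb R^2:(e^{x_1},e^{x_2})\in\Omega\}$ is convex. If $\omega$ is unbounded, the curve $b\omega$ has two ends. We call an end {\em axial} if its limiting direction is parallel to a coordinate axis. After interchanging the variables if necessary, an axial end is a graph
$$|z_2|=\rho(\sigma)=e^{-\varsigma\psi(\sigma)},\qquad \sigma=\log|z_1|\to-\infty .$$
Here $\psi$ is convex and nondecreasing with $\psi'(-\infty)=0$, and $\varsigma=1$ or $-1$ according as $\Omega$ lies on the side $|z_2|<\rho$ or $|z_2|>\rho$. Put
$$\ell=e^\sigma+|\rho'|,\qquad w_{J,N}=e^{2\sigma/p-N\psi}\Big(1+\frac{Ne^\sigma}{\rho}\Big)^J .$$
The function $\ell$ is comparable to the speed of the curve $(|z_1|,|z_2|)$. Up to a bounded shift of $N$, the weight $w_{J,N}$ describes the size of $\nabla^k(z_1^Jz_2^{\varsigma N})$ along the end, volume factor included.

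\begin{definition}
An axial end satisfies $(M_{k,p})$ if there are $\sigma_0,N_0,C$ such that
\begin{equation}\label{M}
\min\big\{\|w_{J,N}\|_{L^p(-\infty,a)},\ \|w_{J,N}\|_{L^p(b,\sigma_0)}\big\}\,\big\|\ell/w_{J,N}\big\|_{L^{p'}(a,b)}\le C
\end{equation}
for $J=1,\dots,k$, all real $N\ge N_0$ and all $a<b<\sigma_0$. Here $p'=p/(p-1)$.
\end{definition}

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb C^2$ be a bounded pseudoconvex Reinhardt domain, $k\in\mathbb Z^+$ and $1<p<\infty$. The following are equivalent.
\begin{itemize}
\item[a)] For every $\bar\partial$-closed $(0,1)$ form $\mathbf f\in W^{k,p}(\Omega)$, the equation $\bar\partial u=\mathbf f$ has a solution in $W^{k,p}(\Omega)$.
\item[b)] There is a linear solution operator $\mathcal T_{k,p}$ on these forms with $\|\mathcal T_{k,p}\mathbf f\|_{W^{k,p}(\Omega)}\le C\|\mathbf f\|_{W^{k,p}(\Omega)}$.
\item[c)] Every axial end of $\Omega$ satisfies $(M_{k,p})$.
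\end{itemize}
\end{theorem}

In particular, solvability at one level $k$ implies solvability at the levels $1,\dots,k-1$. If all levels are required, the criterion becomes geometric and independent of $p$. We say that an axial end has {\em necks} if, for some $0<\epsilon<1$, there are arbitrarily small $\delta>0$ with
\begin{equation}\label{neck}
\epsilon\delta\le|\rho'(\sigma)|\le\delta/\epsilon\qquad\text{whenever }|\sigma-\log\delta|<\epsilon|\log\delta| .
\end{equation}
The boundary then resembles $|z_2|=c\pm\delta\log|z_1|$ for $\delta^{1+\epsilon}<|z_1|<\delta^{1-\epsilon}$.

\begin{theorem}\label{geo}
If no axial end of $\Omega$ has necks, then Theorem \ref{main} b) holds for all $k\in\mathbb Z^+$ and $1<p<\infty$. If some axial end has necks, then Theorem \ref{main} a) fails for all $k\ge32\epsilon^{-3}$ and all $1<p<\infty$.
\end{theorem}

Along a sequence of necks, the slope $\big|d|z_2|/d|z_1|\big|=e^{-\sigma}|\rho'|$ takes both arbitrarily small and arbitrarily large values. This gives the next statement at once.

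\begin{cor}
Suppose that far out on each axial end this slope is bounded, or is bounded away from zero. Then there is a solution operator bounded on $W^{k,p}(\Omega)$ for each $k\in\mathbb Z^+$ and $1<p<\infty$. This applies to $\mathbb H$, to every bounded domain defined by finitely many inequalities $|z_1|^a|z_2|^b<c$ with real exponents, and to $\{|z_1|<e^{-1/|z_2|},\ 0<|z_2|<1\}$.
\end{cor}

Example \ref{ex1} shows that solvability can stop at any prescribed level $k\ge2$, and Example \ref{ex2} shows that it can fail already for $k=1$. We do not treat $p=1,\infty$ or higher dimensions.

The proof begins with the usual Fourier expansion in the angular variables, which turns $\bar\partial u=\mathbf f$ into the problem of choosing primitives on $\omega$. For frequencies in a narrow sector, only a collar of one boundary arc matters. At each point of this arc we sort the frequencies into those integrated forward and those integrated backward. The sorting plays the role of the Taylor truncation in \cite{MM,PZ}. It uses only half-plane projections, so the estimate reduces to one scalar kernel. The only obstruction occurs on an axial end, where the norms of $\partial_1^kz^\alpha$ and $\partial_2^kz^\alpha$ may be concentrated in different places. Condition \eqref{M} measures this effect. Its form comes from Muckenhoupt's criterion for Hardy's inequality \cite{Mu}; see \cite{CW} for weighted Poincar\'e inequalities on intervals.

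Section 2 contains notation and elementary estimates. Section 3 studies \eqref{M} and relates it to necks. In Section 4 we construct the solution operator, prove the two theorems and give the examples.

\section{Notations and preliminaries}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\Omega,k,p$, and $a\approx b$ if also $b\lesssim a$. Derivatives of convex functions are taken from the right.

\subsection{Logarithmic coordinates and multipliers}

Write $z_j=r_je^{i\theta_j}$, $r_j=e^{x_j}$, and $\Omega^*=\Omega\cap\{z_1z_2\ne0\}$. The axes have real codimension two, so $W^{k,p}(\Omega^*)=W^{k,p}(\Omega)$. For $k\ge1$ it is therefore enough to solve on $\Omega^*$. Only the holomorphic derivatives $\partial^\beta u$ need estimating, since the others are derivatives of $\bar\partial u$.

Let $e_1,e_2$ be the standard basis of $\mathbb R^2$, and let $\mathcal C=\{v:\omega+v\subset\omega\}$ be the recession cone of $\omega$. It lies in $(-\infty,0]^2$ and contains every limiting direction of an unbounded sequence in $\omega$.

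For a function $g$ on $\Omega^*$ and $x\in\omega$, let $g(x)$ denote the function $\theta\mapsto g(e^{x+i\theta})$ on $\mathbb T^2$. Put
$$[g](x)=(r_1r_2)^{2/p}\|g(x)\|_{L^p(\mathbb T^2)},\qquad [g]_k=\sum_{l\le k}[\nabla^lg].$$
Then $\|g\|_{L^p(\Omega)}=\|[g]\|_{L^p(\omega)}$. The {\em spectrum} of $g$ is the set of $\alpha\in\mathbb Z^2$ occurring in its Fourier series in $\theta$. Let $A=(A_1,A_2)$, where
\begin{equation}\label{A}
A_j=-i\partial_{\theta_j}=z_j\partial_j-\bar z_j\bar\partial_j .
\end{equation}
Thus $\phi(A)$ is the Fourier multiplier with symbol $\phi(\alpha)$. We put $\tilde\alpha=\alpha+(2/p,2/p)$, and define $\tilde A$ likewise.

The spectrum of $\mathbf f=f_1d\bar z_1+f_2d\bar z_2$ is by definition that of $F=2(\bar z_1f_1,\bar z_2f_2)$. For finite spectra,
\begin{equation}\label{grad}
\bar\partial u=\mathbf f\quad\Longleftrightarrow\quad\nabla_x\big(e^{-x\cdot A}u\big)=e^{-x\cdot A}F .
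\end{equation}
Since $\omega$ is convex, a closed form with finite spectrum has a solution on $\Omega^*$ with the same spectrum, unique up to a Laurent polynomial.

Differentiation only shifts spectra. Hence a multiplier bounded on $L^p(\mathbb T^2)$, acting on $F$, is bounded on the closed forms in $W^{k,p}(\Omega)$. These forms are limits of their Fej\'er means, so it suffices to construct solution operators for finite spectra, with uniform bounds.

\begin{lem}\label{mult}
Let $g$ be a trigonometric polynomial with spectrum in $S$. In $L^p(\mathbb T^2)$:
\begin{itemize}
\item[i)] the projections onto open or closed half-planes of frequencies are uniformly bounded;
\item[ii)] $\|e^{\xi\cdot A}g\|\le\sup_{\alpha\in S}e^{\xi\cdot\alpha}\|g\|$ for $\xi\in\mathbb R^2$;
\item[iii)] if $L$ is affine, or a quotient of affine functions with denominator positive on $S$, then $\|\phi(L(A))g\|\lesssim(\sup|\phi|+\operatorname{Var}\phi)\|g\|$. In particular $\|L(A)g\|\lesssim\sup_S|L|\,\|g\|$.
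\end{itemize}
\end{lem}

\begin{proof}
On a finite set, a half-plane agrees with one of rational slope. After an automorphism of $\mathbb T^2$, i) is then the theorem of M. Riesz. For ii), let $c=\sup_S\xi\cdot\alpha$. On $S$,
$$e^{\xi\cdot\alpha-c}=\int_{\mathbb R}e^{is(\xi\cdot\alpha-c)}\frac{ds}{\pi(1+s^2)},$$
which is the symbol of an average of isometries. For iii), write $\phi(L)$ as a superposition of the indicators of $\{L>t\}$ and $\{L\ge t\}$, and use i).
\end{proof}

\subsection{Sobolev norms and monomial weights}

Let $\Lambda_j=1+|A_j|$ and $\Lambda^\beta=\Lambda_1^{\beta_1}\Lambda_2^{\beta_2}$. By Lemma \ref{mult}, $\Lambda_j$ dominates $A_j$ and is comparable to its own bounded shifts. It is comparable to $A_j$ on spectra avoiding $\alpha_j=0$. Using \eqref{A} and induction on $|\beta|$, we obtain
\begin{equation}\label{circle}
r^{-\beta}[\Lambda^\beta g]\lesssim[\nabla^{|\beta|}g]\qquad\text{if $|\alpha_j|\ge\beta_j$, $j=1,2$, on the spectrum of $g$.}
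\end{equation}
Indeed, if $\beta_j\ge1$, then $\partial_jg$ and $\bar\partial_jg$ satisfy the hypothesis with $\beta-e_j$.

\begin{lem}\label{sob}
Let $u$ have finite spectrum $S$, let $\bar\partial u=\mathbf f$, and let $|\beta|\le k$.
\begin{itemize}
\item[i)] Suppose that for each $j$, either $\alpha_j\ge\beta_j$ on $S$ or $\alpha_j<-k$ on $S$. Then
$$r^{-\beta}[\Lambda^\beta\mathbf f]\lesssim[\mathbf f]_k,\qquad[\partial^\beta u]\lesssim r^{-\beta}[\Lambda^\beta u]+[\mathbf f]_k .$$
On a fixed bounded subset of $\omega$, these hold without any hypothesis on $S$.
\item[ii)] If $S\subset\{\alpha_j=m\}$ with $0\le m<\beta_j$, then $[\partial^\beta u]\lesssim[\mathbf f]_k$.
\end{itemize}
\end{lem}

\begin{proof}
The first inequality is \eqref{circle} for $f_l$, whose spectrum lies in $S+e_l$. For $\beta'+e_j+\beta''=\beta$, \eqref{A} gives
$$r^{-\beta''}[\Lambda^{\beta''}\partial^{\beta'+e_j}u]\lesssim r^{-\beta''-e_j}[\Lambda^{\beta''+e_j}\partial^{\beta'}u]+r^{-\beta''}[\Lambda^{\beta''}\partial^{\beta'}f_j].$$
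The last term is $\lesssim[\mathbf f]_k$ by \eqref{circle}, and iteration gives the second inequality. On bounded subsets $r_j\approx1$, and $r^{-\beta}[\Lambda^\beta g]\lesssim[g]_{|\beta|}$ can replace \eqref{circle}.

For ii), the function $U=\partial^{\beta-(\beta_j-m)e_j}u$ is radial in $z_j$. Hence $|\partial^\beta u|=|\bar\partial_j^{\beta_j-m}U|$, and the latter is the modulus of a derivative of $f_j$.
\end{proof}

\subsection{Integration along rays and segments}

\begin{lem}\label{flow}
Let $v\in\mathcal C\setminus\{0\}$ and $k\ge0$. There is a linear solution operator on $\Omega^*$, bounded in $W^{k,p}$, for closed forms with finite spectrum in $S=\{\tilde\alpha\cdot v\ge0\}$. If $k\ge1$, the same holds when $v=-e_1$, $S=\{\alpha_1<0\}$, and when $v=(-1,-1)$, $S=\{(-1,-1)\}$.
\end{lem}

\begin{proof}
Put
$$u_T(x)=-\int_0^Te^{-tv\cdot A}\,v\cdot F(x+tv)\,dt,\qquad F^T(x)=e^{-Tv\cdot A}F(x+Tv).$$
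Then $u_T$ solves \eqref{grad} with $F-F^T$ in place of $F$. The formula commutes with $\partial^\beta$. With $c_{\beta,l}=\inf_S(\tilde\alpha-\beta-e_l)\cdot v$, Lemma \ref{mult} ii) gives
$$[\partial^\beta u_T](x)\lesssim\sum_l|v_l|\int_0^Te^{-c_{\beta,l}t}[\partial^\beta f_l](x+tv)\,dt,\qquad[F_l^T](x)\lesssim e^{-c_{0,l}T}[f_l](x+Tv).$$
In the first case $c_{\beta,l}\ge|v_l|$. So $F^T\to0$ in $L^p_{loc}$, and $u_T$ converges to a solution with the required bound.

In the second case $c_{\beta,1}\ge2-2/p>0$. By \eqref{circle}, $[f_2]\lesssim r_1[\nabla f_2]$, which improves $c_{0,2}$ to the same value. In the third case $c_{\beta,l}\ge4-4/p>0$ for $\beta\ne0$. The bounds $[f_1]\lesssim r_2[\nabla f_1]$ and $[f_2]\lesssim r_1[\nabla f_2]$ improve $c_{0,l}$ to that value.
\end{proof}

If $U$ has finite spectrum in $S$, integrating \eqref{grad} over a segment gives
\begin{equation}\label{seg}
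[U](x)\lesssim\sup_Se^{\tilde\alpha\cdot(x-y)}[U](y)+|x-y|\int_0^1\sup_Se^{s\tilde\alpha\cdot(x-y)}\,[\bar\partial U](x+s(y-x))\,ds .
\end{equation}

\begin{lem}\label{disc}
Let $\omega'\subset\omega$, and let $B\Subset\omega$ be a disc. Suppose $\tilde\alpha\cdot(x-y)\le C-c|x-y|$ for $x\in\omega'$, $y\in B$, $\alpha\in S$, where $c,C>0$. If $U$ has finite spectrum in $S$, then
$$\|[U]\|_{L^p(\omega')}\lesssim\|[U]\|_{L^p(B)}+\|\bar\partial U\|_{L^p(\Omega^*)},$$
with a constant depending also on $B,c,C$.
\end{lem}

\begin{proof}
Average \eqref{seg} over $y\in B$. It remains to bound the operator
$$G\mapsto\int_B\int_0^1|x-y|e^{-cs|x-y|}G(x+s(y-x))\,ds\,dy .$$
It is clearly bounded on $L^\infty$. For the $L^1$ bound put $\xi=x+s(y-x)$. When $s\le1/2$, change variables from $x$ to $\xi$ and use $|\xi-y|\le|x-y|\le2|\xi-y|$; the integral in $s$ is then bounded. When $s>1/2$, change variables from $y$ to $\xi$; the remaining factor is $\lesssim e^{-c|x|/4}$, which is integrable. Interpolation finishes the proof.
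\end{proof}

\section{Weighted estimates along an axial end}

Fix an axial end and $1\le J\le k$. We call the end {\em flat} if $\psi$ is constant near $-\infty$. A flat end has no necks. It satisfies $(M_{k,p})$, because $\ell=e^\sigma$ and $(\log w_{J,N})'\ge2/p$ near $-\infty$.

Condition $(M_{k,p})$ persists when $\sigma_0$ is decreased. So we assume that $\sigma_0\le-p$, that
$$\psi'\le\frac1{4pk}\quad\text{and}\quad\rho\ge e^{\sigma/2}\qquad\text{on }(-\infty,\sigma_0],$$
and that $\psi'$ vanishes there either identically or nowhere. We write $\|\cdot\|_p$ for the norm of $L^p(-\infty,\sigma_0)$.

\subsection{The weights}

The function $\rho$ is monotone and at most $1$, and convexity gives $|\sigma|\psi'\lesssim1+|\log\rho|$. Hence
\begin{equation}\label{ell}
\int_{-\infty}^{\sigma_0}\ell\le2,\qquad|\sigma|\ell(\sigma)\lesssim1 .
\end{equation}
Call a kernel $K(\sigma,\tau)\ge0$ {\em small} if $\|K(\cdot,\tau)\|_p\lesssim|\tau|^{1/p}\ell(\tau)$. By \eqref{ell} the right side belongs to $L^{p'}$, so a small kernel is bounded on $L^p$. An example is $\ell(\tau)e^{-c|\sigma-\tau|/|\tau|}$.

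If $g>0$ is log-concave, comparison of $\log g$ with its tangent line gives
\begin{equation}\label{tan}
\begin{split}
(\log g)'(\tau)\le1/|\tau|\ &\Longrightarrow\ \|g\|_{L^p(\tau,\sigma_0)}\lesssim|\tau|^{1/p}g(\tau),\\
(\log g)'(\tau)\ge1/|\tau|\ &\Longrightarrow\ \|g\|_{L^p(-\infty,\tau)}\lesssim|\tau|^{1/p}g(\tau).
\end{split}
\end{equation}

For real $N\ge k$ write $w_N=w_{J,N}\approx w_N^-+w_N^+$, where
$$w_N^-=e^{2\sigma/p-N\psi},\qquad w_N^+=(Ne^\sigma/\rho)^Jw_N^- .$$
We often drop the subscript. Both functions are log-concave, with logarithmic derivatives
$$\lambda^-=2/p-N\psi',\qquad\lambda^+=\lambda^-+J(1+\varsigma\psi').$$
The function $\log(e^\sigma/\rho)$ has slope between $1/2$ and $3/2$. Let $I=[\sigma_-,\sigma_+]$, where
$$\sigma_-=\sup\{\sigma\le\sigma_0:N\psi'<1/p\},\qquad\sigma_+=\sup\{\sigma\le\sigma_0:N\psi'\le2k+6\}.$$
Then $\lambda^\pm\le k+3$ everywhere, $\lambda^\pm\ge1/p$ to the left of $I$, and $\lambda^\pm\le-(k+3)$ to the right of $I$. Also $|\lambda^\pm|\le2k+6$ on $(-\infty,\sigma_+)$.

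Let $a^\pm$ be the median of the measure $(w^\pm)^pd\sigma$ on $(-\infty,\sigma_0)$. We call $N$ {\em balanced} if $\|w_N^-\|_p=\|w_N^+\|_p$.

\begin{lem}\label{shape}
\begin{itemize}
\item[i)] $w^\pm(\sigma)\lesssim\|w^\pm\|_p\,e^{-\dist(\sigma,I)/p}$, and $\sigma_--1\le a^-\le a^+\le\sigma_+$.
\item[ii)] $\|w^\pm\|_p\lesssim|a^\pm|^{1/p}w^\pm(a^\pm)$.
\item[iii)] If $a^-\le\sigma\le\tau$, then $w^-(\tau)\le2w^-(\sigma)$. If $\sigma\le\tau\le a^+$, then $w^+(\sigma)\le2w^+(\tau)$.
\item[iv)] If $N$ is balanced, there is $\sigma_*\in[a^-,a^+]$ with $1/2\le Ne^{\sigma_*}/\rho(\sigma_*)\le2$. For large $N$, $|\sigma_*|\approx\log N$.
\end{itemize}
\end{lem}

\begin{proof}
The bound $\lambda^\pm\le k+3$ gives $w^\pm\lesssim\|w^\pm\|_p$, and the decay follows from the slopes outside $I$. The same slopes show that the mass to the left of $\sigma_--1$ is at most the mass of $(\sigma_--1,\sigma_-)$. They also show that the mass to the right of $\sigma_+$ is at most the mass to its left. Since $w^+/w^-$ increases, $a^-\le a^+$. This proves i).

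For ii), one of the alternatives in \eqref{tan} applies at the median. For iii), recall that the distribution function $\Phi$ of a log-concave density is log-concave, as is $1-\Phi$. So the density is at most twice its value at the median. Unimodality then gives iii).

For iv), let $Q=w^+/w^-$. Then
$$\|w^+\|_p^p\le2Q(a^+)^p\|w^-\|_p^p,\qquad\|w^-\|_p^p\le2Q(a^-)^{-p}\|w^+\|_p^p .$$
For balanced $N$ this gives $Q(a^+)\ge1/2$ and $Q(a^-)\le2$, and $\sigma_*$ exists by continuity. The last claim follows from $e^{\sigma/2}\le\rho\le1$.
\end{proof}

The next lemma compares a general frequency with the weights above. Let $c_1=1/(4pk)$. For an integer $m\ge J$, for $N>0$ and for $0\le i\le J$, put
$$E_i(\sigma)=e^{(m-J)\sigma}w_N^-(\sigma)\,(e^\sigma/\rho(\sigma))^i .$$

\begin{lem}\label{sort}
Let $\tau<\sigma_0$ and $q=\psi'(\tau)$.
\begin{itemize}
\item[i)] The bound $E_i(\sigma)\le e^{-c_1|\sigma-\tau|}E_i(\tau)$ holds for $\sigma<\tau$ if $Nq\le c_1m$, and for $\sigma>\tau$ if $Nq\ge5m$.
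\item[ii)] Let $N^*>0$. The bound $E_0(\sigma)/E_0(\tau)\le w^-_{N^*}(\sigma)/w^-_{N^*}(\tau)$ holds for $\sigma<\tau$ if $m-J\ge(N-N^*)q$, and for $\sigma>\tau$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
The quantity $(\log E_i)'+N\psi'=m-J+2/p+i(1+\varsigma\psi')$ lies between $2c_1m$ and $4m$. This gives i), as $\psi'$ is nondecreasing. In ii), the quotient of the two sides is the exponential of
$$(m-J)(\sigma-\tau)-(N-N^*)(\psi(\sigma)-\psi(\tau)).$$
For $\sigma<\tau$ use $0\le\psi(\tau)-\psi(\sigma)\le q(\tau-\sigma)$. In the other case $N>N^*$, and $\psi(\sigma)-\psi(\tau)\ge q(\sigma-\tau)$.
\end{proof}

\subsection{Three forms of the condition}

For balanced $N$ put $\mathcal M(N)=\|w_N\|_p\,\|\ell/w_N\|_{L^{p'}(a^-,a^+)}$. This expression is bounded on bounded sets of $N$, by continuity.

\begin{pro}\label{three}
For an end that is not flat, and for the given $J$ and $\sigma_0$, the following are equivalent.
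\begin{itemize}
\item[A)] Inequality \eqref{M} holds uniformly for all large $N$.
\item[B)] $\mathcal M(N)$ is bounded over all balanced $N$.
\item[C)] There is a measurable function $N^*(\tau)\approx1/\psi'(\tau)$ such that the kernel
$$K(\sigma,\tau)=\ell(\tau)\,\frac{w_{N^*(\tau)}(\sigma)}{w_{N^*(\tau)}(\tau)}$$
is bounded on $L^p(-\infty,\sigma_0)$.
\end{itemize}
\end{pro}

\begin{proof}
For A) $\Rightarrow$ B), take $a=a^-$ and $b=a^+$.

\medskip
B) $\Rightarrow$ C). Let $N^\pm(\tau)$ be the value of $N$ for which $\lambda^\pm(\tau)=1/|\tau|$. Then $N^-<N^+$ and $1/p\le N^\pm\psi'(\tau)\le k+3$. Divide the points $\tau$ into the classes $2^{-i-1}<\psi'(\tau)\le2^{-i}$. In class $i$, both $N^\pm$ lie in $\mathcal N_i=[2^i/p,(k+3)2^{i+1}]$.

Let $\mathcal R(N)=\|w_N^+\|_p/\|w_N^-\|_p$. Then $(N^{-J}\mathcal R(N))^p$ is the mean of the increasing function $(e^\sigma/\rho)^{Jp}$ for the probability density proportional to $e^{2\sigma-pN\psi}$. Its derivative in $N$ is $-p$ times the covariance of two increasing functions. So it is nonincreasing in $N$.

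If $\mathcal N_i$ contains a balanced number, choose one and call it $N_i$. Otherwise put $N_i=0$ if $\mathcal R<1$ on $\mathcal N_i$, and $N_i=\infty$ if $\mathcal R>1$ there. In every case, for $N\in\mathcal N_i$,
$$N\ge N_i\ \Longrightarrow\ \mathcal R(N)\lesssim1,\qquad N\le N_i\ \Longrightarrow\ \mathcal R(N)\gtrsim1 .$$
For $\tau$ in class $i$, let $N^*(\tau)$ be the middle one of $N^-(\tau)$, $N_i$, $N^+(\tau)$, and write $w=w_{N^*(\tau)}$.

If $N^*=N^-$, then $\|w\|_p\lesssim\|w^-\|_p\lesssim|\tau|^{1/p}w(\tau)$ by \eqref{tan}. The same bound follows through $w^+$ if $N^*=N^+$. In the remaining case $N^*=N_i$ is balanced and $\lambda^-(\tau)<1/|\tau|<\lambda^+(\tau)$. The bound then still holds if $\tau\le a^-$, by the first line of \eqref{tan} for $w^-$. It holds if $\tau\ge a^+$, by the second line for $w^+$. All these $\tau$ contribute a small kernel.

Let $G_i$ be the set of remaining points of class $i$. It lies between the two medians for $N_i$. The corresponding part of the operator is $g\mapsto\sum_ib_i\hat w_i$, where
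$$\hat w_i=w_{N_i}/\|w_{N_i}\|_p,\qquad|b_i|\le\mathcal M(N_i)\|g\|_{L^p(G_i)} .$$
Let $I_i$ be the interval $I$ for $N_i$, and let $d_i=\dist(\cdot,I_i)$. Since $N_i\approx2^i$, the interiors of the $I_i$ have bounded overlap. By Lemma \ref{shape}, each $I_i$ is within distance $1$ of a point at which $\log(e^\sigma/\rho)=-i\log2+O(1)$.

An interval $I_i$ with $d_i(\sigma)\le d$ either contains one of the points $\sigma\pm(d+1)$ in its interior, or lies between them. Hence there are $\lesssim1+d$ such indices, and $\sum_ie^{-cd_i}$ is bounded for each $c>0$. H\"older's inequality and Lemma \ref{shape} i) now give
$$\Big\|\sum_ib_i\hat w_i\Big\|_p^p\lesssim\sum_i|b_i|^p\int\hat w_i^p\,e^{d_i/2}\lesssim\sum_i|b_i|^p\lesssim\|g\|_p^p .$$

C) $\Rightarrow$ A). Apply Lemma \ref{sort} with $m=J$. If $c_1J<N\psi'(\tau)<5J$, then $N\approx N^*(\tau)$ and we use part ii). Otherwise we use part i). For each $\tau$ we find that
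$$\ell(\tau)w_N(\sigma)/w_N(\tau)\lesssim K(\sigma,\tau)+\ell(\tau)e^{-c_1|\sigma-\tau|}$$
either for all $\sigma<\tau$ or for all $\sigma>\tau$. Split $(a,b)=Y_-\cup Y_+$ accordingly. The left side is a kernel of rank one, and the right side is bounded on $L^p$. Therefore
$$\|w_N\|_{L^p(-\infty,a)}\|\ell/w_N\|_{L^{p'}(Y_-)}+\|w_N\|_{L^p(b,\sigma_0)}\|\ell/w_N\|_{L^{p'}(Y_+)}\lesssim1 ,$$
which implies \eqref{M}.
\end{proof}

\subsection{Necks}

\begin{pro}\label{necks}
An axial end without necks satisfies $(M_{k,p})$ for all $k,p$. An end with necks fails $(M_{k,p})$ for all $k\ge32\epsilon^{-3}$ and all $p$.
\end{pro}

\begin{proof}
Suppose that there are no necks and that the end is not flat. We verify B). Let $N$ be balanced and large, and let $\delta=e^{\sigma_*}\approx\rho(\sigma_*)/N$. On $[2\sigma_*,\sigma_+]$ the variation of $\psi$ is $\lesssim(\log N)/N$. So $|\rho'|\approx\delta$ in the interior of $I\cap[2\sigma_*,0]$.

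Fix a small $\epsilon>0$. For large $N$, the absence of necks shows that $I$ does not contain $[(1+\epsilon)\sigma_*,(1-\epsilon)\sigma_*]$. Hence one of $a^\pm$ is within $\epsilon|\sigma_*|+1$ of $\sigma_*$. By Lemma \ref{shape} i), ii) and the bound on $|\lambda^\pm|$,
$$w^+(a^+)+\|w\|_p\le\delta^{-C\epsilon}w^+(\sigma_*),\qquad C=2k+7,$$
for large $N$.

On $(a^-,\sigma_*)$ we have $w\gtrsim w(\sigma_*)$ by Lemma \ref{shape} iii). Also $\ell\lesssim\delta$ there, since $\rho$ is increasing if $\varsigma=-1$ and $\rho\approx1$ if $\varsigma=1$. By \eqref{ell}, this interval contributes $\lesssim\delta^{1/p-C\epsilon}$ to $\mathcal M(N)$.

On $(\sigma_*,a^+)$ we have $\ell\lesssim e^\sigma$ and $(a^+-\sigma)/(a^+-\sigma_*)\le\sigma/\sigma_*$. Concavity of $\log w^+$ gives $w^+(a^+)\le e^{C\epsilon|\sigma|}w^+(\sigma)$. By Lemma \ref{shape} ii),
$$\|w\|_p\,\ell(\sigma)/w(\sigma)\lesssim|\sigma|^{1/p}e^{-(1-C\epsilon)|\sigma|} .$$
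If $C\epsilon<1/p$, both contributions are bounded.

Conversely, suppose \eqref{neck} holds with $\delta$ small. Put $a=\log\delta$ and $b=a+1$. Since $\rho(a)\ge\delta^{1/2}$, the function $\rho$ stays within a factor $2$ of $\rho(a)$ on the neck. Take $J=k$ and $N=k\epsilon\rho(a)/(4\delta)$, which tends to infinity as $\delta\to0$. Then $w^-(a)\approx w^+(a)$, and $k\epsilon^2/8\le N\psi'\le k/2$ on the neck.

For $k\ge32\epsilon^{-3}$ it follows that $\lambda^-\le-2/\epsilon$ and $\lambda^+\ge2/\epsilon$ on the neck. Both norms in the minimum in \eqref{M} are thus $\gtrsim\delta^{-2}w(a)$, while $\|\ell/w\|_{L^{p'}(a,b)}\approx\delta/w(a)$. So \eqref{M} fails.
\end{proof}

\section{Optimal Sobolev regularity on Reinhardt domains}

\subsection{Solving at high frequencies}

\begin{pro}\label{high}
Suppose every axial end satisfies $(M_{k,p})$. For each unit vector $n\in\mathbb R^2$ there are $\vartheta,R>0$ and a linear solution operator, bounded in $W^{k,p}$, for closed forms with finite spectrum in
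$$\Sigma=\big\{\alpha:\ n\cdot\alpha\ge R,\ \big|\alpha/|\alpha|-n\big|\le\vartheta\big\}.$$
\end{pro}

\begin{proof}
We take $\vartheta$ small and $R$ large as needed. If $n\cdot v>0$ for some $v\in\mathcal C$, Lemma \ref{flow} applies. Otherwise there are two cases.

{\em Case I:} $n\cdot v<0$ on $\mathcal C\setminus\{0\}$. This includes bounded $\omega$. Put $\omega_1=\omega$.

{\em Case II:} $n\cdot v=0$ for a unit vector $v\in\mathcal C$, which is then unique. With $\sigma=-v\cdot x$, the curve $b\omega$ has an end
$$\gamma(\sigma)=-\sigma v-\psi(\sigma)n,\qquad\sigma\le\sigma_0\le-1,$$
and $\omega$ lies on the side $n\cdot x<-\psi$. Here $\psi$ is convex and nondecreasing. Its limiting slope $q_\infty$ is zero, since $v+q_\infty n\in\mathcal C$. We may assume $\psi'\le1$. Put $\omega_1=\omega\cap\{\sigma>\sigma_0\}$.

If this end is axial, we may take $v=-e_1$ and $n=\varsigma e_2$, with $\sigma_0$ as in Section 3. Lemma \ref{flow} handles the frequencies with $\alpha_1<0$. We split the others into the classes $\alpha_1=J$ for $0\le J<k$, and the class $\alpha_1\ge k$, for which we put $J=k$. We treat one class at a time.

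Let $\mathcal B$ be the set of $\beta$ with $|\beta|\le k$, subject to $\beta_1\le J$ in the axial case.

\medskip
{\em Step 1: a collar.} In both cases $n\cdot x\le C-c|x|$ on $\omega_1$, because every limiting direction of $\omega_1$ has negative product with $n$. Let $H=\sup_{\omega_1}n\cdot x$. Choose $x_0\in\omega$, on the line $\sigma=\sigma_0$ in Case II, and put $3\eta=H-n\cdot x_0$.

The closure of $b\omega\cap\overline{\omega_1}\cap\{n\cdot x>H-\eta\}$ is a compact arc. Parametrize it by arclength as $\gamma(\sigma)$, $\sigma_0\le\sigma\le\sigma_1$. In Case II it continues the end. Let $\mathcal I=[\sigma_0,\sigma_1]$ in Case I and $\mathcal I=(-\infty,\sigma_1]$ in Case II. Set
$$h(\sigma)=\tfrac12\big(\gamma(\max\{\sigma,\sigma_0\})-x_0\big),\qquad X(\sigma,s)=\gamma(\sigma)-sh(\sigma),\quad\sigma\in\mathcal I,\ 0<s<1 .$$

Over the compact arc these are polar coordinates about $x_0$. Over the end, $h$ is a constant multiple of $n$. There $X$ takes values in $\omega$, since the chords parallel to $n$ do not shrink in the direction $v$. Thus $X$ is injective and locally bi-Lipschitz, with Jacobian $\approx1$. Its image $E\subset\omega$ contains $\omega_1\cap\{n\cdot x>H-\eta\}$, and $n\cdot h\ge\eta$.

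Put $\ell=r_1|\gamma_1'|+r_2|\gamma_2'|$ on the end and $\ell=1$ on the compact arc. For an axial end this is the earlier $\ell$. For any other end it decays exponentially, so \eqref{ell} still holds.

\medskip
{\em Step 2: reduction to the collar.} Let $u$ be any solution with finite spectrum in $\Sigma$, and let $U=\partial^\beta u$ with $|\beta|\le k$. We claim that
\begin{equation}\label{prop}
\|U\|_{L^p(\Omega^*)}\lesssim\|[U]\|_{L^p(E)}+\|\mathbf f\|_{W^{k,p}(\Omega)} .
\end{equation}
Take a disc $B\Subset\omega_1\cap\{n\cdot x>H-\eta/2\}$. For $x\in\omega_1\setminus E$ and $y\in B$ we have $n\cdot(y-x)\ge c|x-y|$. Hence Lemma \ref{disc} applies to $\omega_1\setminus E$.

In Case II, the other points of $\omega\setminus E$ are $X(\sigma,t)$ with $\sigma\le\sigma_0$ and $t\ge1$. There \eqref{seg} gives
$$[U](X(\sigma,t))\lesssim e^{-t}\int_0^1[U](X(\sigma,s))\,ds+\int_0^te^{-(t-s)}[\bar\partial U](X(\sigma,s))\,ds ,$$
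and Young's inequality proves \eqref{prop}. By Lemma \ref{sob}, it now suffices to choose $u$ linearly in $\mathbf f$ with
\begin{equation}\label{goal}
\sum_{\beta\in\mathcal B}\big\|r^{-\beta}[\Lambda^\beta u]\big\|_{L^p(E)}\lesssim\|\mathbf f\|_{W^{k,p}(\Omega)} .
\end{equation}

\medskip
{\em Step 3: the solution.} For a trigonometric polynomial $g$ put
$$\|g\|_\sigma=\sum_{\beta\in\mathcal B}\big\|\Lambda^\beta e^{(\tilde A-\beta)\cdot\gamma(\sigma)}g\big\|_{L^p(\mathbb T^2)} .$$
In Step 4 we construct projections $\Pi_\tau$ onto sets of frequencies, and a kernel $\mathcal K$ bounded on $L^p(\mathcal I)$, such that
\begin{equation}\label{star}
\begin{split}
\ell(\tau)\|\Pi_\tau g\|_\sigma&\le\mathcal K(\sigma,\tau)\|g\|_\tau\qquad(\sigma<\tau),\\
\ell(\tau)\|(1-\Pi_\tau)g\|_\sigma&\le\mathcal K(\sigma,\tau)\|g\|_\tau\qquad(\sigma>\tau),
\end{split}
\end{equation}
for all $g$ with spectrum in the class under consideration. Assume this for the moment.

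Let $\mu=n\cdot\alpha$. Choose $c,D>0$ with $c\mu\le h(\sigma)\cdot\alpha\le(D-c)\mu$ on $\Sigma$. The symbol
$$\kappa(s)=\frac{D\mu\,e^{-D\mu s}}{1-e^{-D\mu}}$$
has integral $1$ over $0<s<1$. For a solution $u$ put
$$V=e^{-x\cdot A}u,\qquad\bar V(\sigma)=\int_0^1\kappa(s)V(X(\sigma,s))\,ds .$$
By \eqref{grad},
$$\bar V'(\tau)=\int_0^1\kappa(s)e^{sh(\tau)\cdot A}g_{\tau,s}\,ds,\qquad g_{\tau,s}=e^{-\gamma(\tau)\cdot A}\,F(X(\tau,s))\cdot\partial_\tau X(\tau,s).$$
This depends only on $\mathbf f$, and Lemma \ref{sob} i) gives $\|g_{\tau,s}\|_\tau\lesssim\ell(\tau)[\mathbf f]_k(X(\tau,s))$. We select $u$ by requiring
\begin{equation}\label{norm}
\bar V(\sigma)=\int_{\tau<\sigma}(1-\Pi_\tau)\bar V'(\tau)\,d\tau-\int_{\tau>\sigma}\Pi_\tau\bar V'(\tau)\,d\tau .
\end{equation}
The integrals converge absolutely by the estimate below. The two sides have the same derivative, so \eqref{norm} is achieved by adding a unique Laurent polynomial to $u$.

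Write $u=u_1+u_2$ on $E$, where $u_1(X(\sigma,t))=e^{X(\sigma,t)\cdot A}\bar V(\sigma)$. By Lemma \ref{mult} ii), the multiplier $\kappa(s)e^{(sh(\tau)-th(\sigma))\cdot A}$ is a contraction times
$$\frac{D\mu\,e^{-c\mu(s+t)}}{1-e^{-D\mu}} .$$
By Lemma \ref{mult} iii) its norm is $\lesssim1/(s+t)$. Thus \eqref{star} gives
$$\sum_{\beta\in\mathcal B}r^{-\beta}[\Lambda^\beta u_1](X(\sigma,t))\lesssim\int_{\mathcal I}\int_0^1\frac{\mathcal K(\sigma,\tau)}{s+t}\,[\mathbf f]_k(X(\tau,s))\,ds\,d\tau .$$
The kernel $1/(s+t)$ is bounded on $L^p(0,1)$ by Hilbert's inequality. So $u_1$ satisfies \eqref{goal}.

Integrating \eqref{grad} along the segments $\sigma=\text{const}$ gives
$$u_2(X(\sigma,t))=\int_0^1k_{t,s}\,e^{(s-t)h(\sigma)\cdot A}\,F(X(\sigma,s))\cdot h(\sigma)\,ds ,$$
where
$$k_{t,s}=-\frac{1-e^{-D\mu s}}{1-e^{-D\mu}}\quad(s<t),\qquad k_{t,s}=e^{-D\mu s}\,\frac{1-e^{-D\mu(1-s)}}{1-e^{-D\mu}}\quad(s>t).$$
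The multipliers $k_{t,s}e^{(s-t)h\cdot A}$ are uniformly bounded by Lemma \ref{mult}. Hence
$$r^{-\beta}[\Lambda^\beta u_2](X(\sigma,t))\lesssim\int_0^1[\mathbf f]_k(X(\sigma,s))\,ds\qquad(\beta\in\mathcal B),$$
and $u_2$ satisfies \eqref{goal} as well.

\medskip
{\em Step 4: the projections.} Put $\xi=\alpha+C_0v$, where $C_0=2k+8$, and where $v=0$ in Case I. Then $\xi\cdot h>0$ on $\mathcal I$, so $-\xi$ is never an outer normal along $\gamma$. By convexity, $\xi\cdot\gamma'$ is first positive, then zero, then negative; some of these stages may be absent. We use this fact in (a) and (d).

\smallskip
(a) {\em The points $\tau\ge\sigma_0$.} Let $\Pi_\tau$ project onto $\{\xi\cdot\gamma'(\tau)\ge0\}$. In both lines of \eqref{star} we then have $\xi\cdot(\gamma(\sigma)-\gamma(\tau))\le0$. For frequencies in the range of $\Pi_\tau$, moreover, $\alpha\cdot\gamma'\ge C_0$ on the end, so that $(\tilde\alpha-\beta)\cdot\gamma'\ge1$ there. Lemma \ref{mult} gives \eqref{star} with $\mathcal K=Ce^{-|\sigma-\tau|}$. This completes Case I.

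\smallskip
(b) {\em The points $\sigma,\tau\le\sigma_0$, when the end is not axial or $J=0$.} Here one term of $\|\cdot\|_\sigma$ dominates all the others. If $J=0$, it is the term $\beta=(0,k)$. If the end is not axial, then $\Lambda_1$ and $\Lambda_2$ are comparable on $\Sigma$. Along the end $x_1-x_2$ is convex or concave in $\sigma$, hence bounded above or below. So the term $\beta=(k,0)$ or $\beta=(0,k)$ dominates.

For this $\beta$, let $\Pi_\tau$ project onto $\{(\tilde\alpha-\beta)\cdot\gamma'(\tau)\ge1/|\tau|\}$. The function $(\tilde\alpha-\beta)\cdot\gamma$ is concave, and $\sigma-\tau\le|\tau|$. Lemma \ref{mult} gives \eqref{star} with the small kernel $C\ell(\tau)e^{-|\sigma-\tau|/|\tau|}$.

\smallskip
(c) {\em The points $\sigma,\tau\le\sigma_0$, when the end is axial and $J\ge1$.} Write $m=\alpha_1$ and $N=|\alpha_2|+\varsigma(J-k+2/p)$. The terms with $|\beta|=k$ dominate. For $\beta=(J-i,k-J+i)$, the symbol of the corresponding term is
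$$m^JN^{k-J}(N/m)^iE_i(\sigma),$$
up to an invertible multiplier independent of $\sigma$. Let $q=\psi'(\tau)$, and divide the frequencies into three zones.

The zone $Nq\le c_1m$ is put in the range of $\Pi_\tau$, and the zone $Nq\ge5m$ in its kernel. On these zones Lemma \ref{sort} i) and Lemma \ref{mult} give \eqref{star} term by term, with the small kernel $C\ell(\tau)e^{-c_1|\sigma-\tau|}$. For a flat end only the first zone occurs.

On the middle zone, take $N^*=N^*(\tau)$ from Proposition \ref{three} C). Here $N/m\approx N^*$, so Lemma \ref{mult} iii) gives
$$\|g\|_\sigma\approx\big(1+N^*e^\sigma/\rho(\sigma)\big)^J\,\big\|m^JN^{k-J}E_0(\sigma)g\big\|_{L^p(\mathbb T^2)} .$$
On this zone let $\Pi_\tau$ project onto $\{m-J\ge(N-N^*)q\}$. The symbol $E_0(\sigma)/E_0(\tau)$ is the exponential of an affine function of $\alpha$. So Lemma \ref{sort} ii) and Lemma \ref{mult} give \eqref{star} with a multiple of the kernel $K$ of Proposition \ref{three}.

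\smallskip
(d) {\em The points $\tau<\sigma_0<\sigma$.} In (b) and (c), the frequencies in the kernel of $\Pi_\tau$ satisfy $\xi\cdot\gamma'(\tau)\le0$. Hence $\|(1-\Pi_\tau)g\|_\sigma\lesssim\|(1-\Pi_\tau)g\|_{\sigma_0}$, and we may take $\mathcal K(\sigma,\tau)=C\mathcal K(\sigma_0,\tau)$. The kernels in (b) and (c) satisfy $\mathcal K(\sigma_0,\tau)\lesssim\mathcal K(\sigma',\tau)$ for $\sigma_0-1<\sigma'<\sigma_0$, because $\lambda^\pm\le k+3$. So the extended kernel is still bounded.
\end{proof}

\subsection{Solving at a single frequency}

The next proposition needs no hypothesis on the ends.

\begin{pro}\label{low}
For each $\alpha\in\mathbb Z^2$ there is a linear solution operator, bounded in $W^{k,p}$, for closed forms with spectrum $\{\alpha\}$.
\end{pro}

\begin{proof}
Solutions with spectrum $\{\alpha\}$ differ by multiples of $z^\alpha$. By the open mapping theorem, it is enough to find one such solution in $W^{k,p}$. Constants may depend on $\alpha$.

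First note that a closed $L^p$ form on $\Omega^*$ with a single frequency $\alpha'$ has an $L^p$ solution. If $\tilde\alpha'\cdot v\ge0$ for some $v\in\mathcal C\setminus\{0\}$, this is Lemma \ref{flow}. Otherwise $\tilde\alpha'\cdot x\le C-c|x|$ on $\omega$, and Lemma \ref{disc} applies with $\omega'=\omega$.

Let $\mathcal B=\{|\beta|\le k:\partial^\beta z^\alpha\not\equiv0\}$. For $|\beta|\le k$ with $\beta\notin\mathcal B$, Lemma \ref{sob} ii) gives $\partial^\beta u\in L^p$ for every solution. Choose $\beta^1\in\mathcal B$ by maximizing first $\beta_1$ and then $\beta_2$. Applying the preceding paragraph to $\partial^{\beta^1}\mathbf f$, and adding a multiple of $z^\alpha$, we get a solution $u^1$ with $\partial^{\beta^1}u^1\in L^p(\Omega^*)$.

By \eqref{A}, if $\beta+e_j\in\mathcal B$, then
$$|\partial^\beta u^1|\lesssim r_j\big(|\partial^{\beta+e_j}u^1|+|\partial^\beta\mathbf f|\big),\qquad|\partial^{\beta+e_2}u^1|\lesssim r_2^{-1}|\partial^\beta u^1|+|\partial^\beta\mathbf f| .$$
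On $\Omega\cap\{r_1<Mr_2\}$, membership in $L^p$ therefore passes from the index $\beta+e_j$ to $\beta$, and from $\beta+e_1$ to $\beta+e_2$. These moves reach all of $\mathcal B$ from $\beta^1$. Hence $u^1\in W^{k,p}(\Omega\cap\{r_1<Mr_2\})$ for every $M$. Symmetrically, there is a solution $u^2$ belonging to $W^{k,p}(\Omega\cap\{r_2<Mr_1\})$ for every $M$.

If $x_1-x_2$ is bounded above or below on $\omega$, we are done. Otherwise $\mathcal C$ has nonzero vectors in both closed half-planes bounded by the diagonal, so $(-1,-1)\in\mathcal C$. Write $u^1-u^2=cz^\alpha$. We are also done if $c=0$, or if $z^\alpha$ is a polynomial.

In the remaining case we may assume $\alpha_2<0$. Then $\partial_2^kz^\alpha$ is in $L^p$ over a half-strip of direction $(-1,-1)$ in $\omega$, which forces
$$\alpha_1+\alpha_2-k+4/p>0 .$$
If $\alpha_1\ge0$, all derivatives of $z^\alpha$ of order at most $k$ are $O(r_2^{\alpha_1+\alpha_2-k})$ on $\{r_1<r_2<1\}$. They are thus in $L^p$ there, and $u^2\in W^{k,p}(\Omega)$. If $\alpha_1<0$, the inequality forces $\alpha=(-1,-1)$, which is covered by Lemma \ref{flow}.
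\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly b) implies a).

\medskip
c) $\Rightarrow$ b). Cover the unit circle by finitely many of the arcs in Proposition \ref{high}. This gives a partition of $\mathbb Z^2$ into a finite set and finitely many truncated sectors, each contained in one of the sets $\Sigma$. Every piece has a bounded projection by Lemma \ref{mult} i). Add the operators from Propositions \ref{high} and \ref{low}, and extend by density.

\medskip
a) $\Rightarrow$ c). By the open mapping theorem, solutions exist with $\|u\|_{W^{k,p}}\lesssim\|\mathbf f\|_{W^{k,p}}$. Fix an axial end that is not flat, an integer $1\le J\le k$, and a large balanced $N$. By Proposition \ref{three}, it suffices to show that $\mathcal M(N)\lesssim1$.

We first shorten the interval $(a^-,a^+)$. By Lemma \ref{shape} ii), the bound on $|\lambda^\pm|$, and \eqref{ell},
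\begin{equation}\label{margin}
\|w\|_p\,\ell(\tau)/w(\tau)\lesssim1\qquad\text{for $\tau\in[a^-,a^+]$ within distance $3$ of an endpoint.}
\end{equation}
So only $Y=(a^-+3,a^+-3)$ matters. On $Y$ we have $\psi'\approx1/N$. Consequently $\ell\approx\rho/N$ to the left of $\sigma_*$, and $\ell\approx e^\sigma$ to the right.

Let $Y_0=Y$ if $\varsigma=1$, and $Y_0=Y\cap(\sigma_*-N,\infty)$ if $\varsigma=-1$. Then
\begin{equation}\label{short}
\|\ell/w\|_{L^{p'}(Y)}\lesssim\|\ell/w\|_{L^{p'}(Y_0)},\qquad|\psi-\psi(\sigma_*)|\lesssim1\ \text{ on }Y_0\cup(a^+-1,\sigma_+).
\end{equation}
If $\varsigma=1$, this holds because $\psi$ is bounded. Let $\varsigma=-1$. To the left of $\sigma_*$ we have $\ell/w\approx\rho/(Nw^-)$ and $(\log\rho)'\ge1/(pN)$ on $Y$, and $1/w^-$ is increasing up to a factor $2$ by Lemma \ref{shape} iii). So the integral of $(\ell/w)^{p'}$ over $Y\setminus Y_0$ is dominated by the integral over $(\sigma_*-N,\sigma_*-N/2)$. The second claim follows from $\psi'\lesssim1/N$ and $|\sigma_*|\approx\log N$. We may assume $Y_0\ne\emptyset$.

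Choose the integer $N'$ for which $t_0:=N'+\varsigma(J-k+2/p)-N\in[0,1)$. Put
$$\alpha=(J,\varsigma N'),\qquad W=N^{k-J-1/p}e^{-t_0\psi}w_N,\qquad y=-\varsigma x_2 .$$
Let $E_-$ and $E_+$ be the parts of $\{0<y-\psi(x_1)<1/(pN)\}$ where $x_1<a^-$ and where $a^+-1<x_1<\sigma_+$, respectively. For large $N$ they lie in $\omega$. On them,
$$|\nabla^kz^\alpha|\approx(N/\rho)^{k-J}(e^{-x_1}+N/\rho)^Je^{Jx_1-N'\psi} .$$
The norms of $[\nabla^kz^\alpha]$ in $L^p(E_-)$ and $L^p(E_+)$ are therefore comparable to $\|W\|_{L^p(-\infty,a^-)}$ and $\|W\|_{L^p(a^+-1,\sigma_+)}$.

Fix a smooth function $\phi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For each integer $i$ such that $(i,i+1)$ meets $Y_0$, define
$$\chi_i=\phi\Big(\frac{y-\psi(i)}{\psi(i+1)-\psi(i)}\Big)\quad(i\le\sigma_*),\qquad\chi_i=\phi(x_1-i)\quad(i>\sigma_*).$$
Then $\chi_i=0$ on $E_-$ and $\chi_i=1$ on $E_+$. The supports of the $\nabla\chi_i$ have bounded overlap. We claim that
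\begin{equation}\label{test}
\|z^\alpha\bar\partial\chi_i\|_{W^{k,p}(\Omega)}\lesssim W(i)/\ell(i).
\end{equation}

Suppose $i\le\sigma_*$. By convexity of $\omega$, on the support of $\nabla\chi_i$ we have $r_1\le e^{i+1}\lesssim\rho(i)/N$ and $|y-\psi(i)|\lesssim1/N$. This support has volume $\lesssim e^{2i}\rho(i)^2/N$ in $\Omega$. Each derivative in $z_2$ costs a factor $N/\rho(i)$. At most $J$ derivatives fall on $z_1^J$, each costing $e^{-i}$. So the derivatives of $z^\alpha\bar\partial\chi_i$ of order at most $k$ are $\lesssim(N/\rho(i))^{k-J+1}e^{-N'\psi(i)}$, which gives \eqref{test}.

Suppose $i>\sigma_*$. On the support we have $r_1\approx e^i\gtrsim\rho(i)/N$ and $t=y-\psi(i)\ge0$. The same derivatives are now $\lesssim e^{(J-1)i}(N/\rho(i))^ke^{-N'\psi(i)}e^{-(N'-k)t}$. Integration in $t$ gives \eqref{test} again.

Let $\chi=\sum_ib_i\chi_i$, where $b_i$ is proportional to $(\ell(i)/W(i))^{p'}$ and $\sum_ib_i=1$. The form $\mathbf f=z^\alpha\bar\partial\chi$ is closed, and \eqref{test} gives
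$$\|\mathbf f\|_{W^{k,p}(\Omega)}\lesssim\Big(\sum_i\big(\ell(i)/W(i)\big)^{p'}\Big)^{-1/p'}\lesssim\|\ell/W\|_{L^{p'}(Y_0)}^{-1} .$$
The component of frequency $\alpha$ of any solution is $(\chi-c)z^\alpha$ for some constant $c$, and $|c|\ge1/2$ or $|1-c|\ge1/2$. The assumed estimate therefore yields
$$\min\big\{\|W\|_{L^p(-\infty,a^-)},\ \|W\|_{L^p(a^+-1,\sigma_+)}\big\}\,\|\ell/W\|_{L^{p'}(Y_0)}\lesssim1 .$$

Since $W/w$ is nonincreasing, \eqref{short} allows us to replace $W$ by $w$ here. Both norms in the minimum are then $\gtrsim\|w\|_p$. For the first, this is the definition of $a^-$. For the second, use the definition of $a^+$ together with
$$\|w^+\|_{L^p(\sigma_+,\sigma_0)}\lesssim w^+(\sigma_+)\lesssim\|w^+\|_{L^p(\sigma_+-1,\sigma_+)} .$$
With \eqref{margin} and \eqref{short}, this proves $\mathcal M(N)\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
Combine Theorem \ref{main} with Proposition \ref{necks}.
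\end{proof}

We close with two examples of the form
$$\Omega_\psi=\{|z_1|<e^{-1},\ |z_2|<e^{-\psi(\log|z_1|)}\},$$
where $\psi$ is convex and increasing with $\psi(-\infty)=0$. Such a domain is a pseudoconvex complete Reinhardt domain. One end is flat, and on the other $\rho\approx1$.

\begin{example}\label{ex1}
Let $0<\epsilon<1$, $t_i=\big(\frac{1+\epsilon}{1-\epsilon}\big)^i$ and $\delta_i=e^{-t_i}$ for $i\ge0$. Let $\psi'=\delta_i$ on the interval $|\sigma+t_i|<\epsilon t_i$; consecutive intervals are adjacent. For every $1<p<\infty$, the $\bar\partial$ equation is solvable in $W^{k,p}(\Omega_\psi)$ if and only if $k\le2/\epsilon$.
\end{example}

\begin{proof}
For large $N$, the interval $I$ is a point or one of the intervals above. In the first case $\mathcal M(N)\lesssim1$ by Lemma \ref{shape} i) and \eqref{margin}. In the second case put $\delta=\delta_i$, $L=\epsilon t_i$ and $\lambda=N\delta-2/p$, and normalize $w(-t_i)=1$. With $d=\sigma+t_i$, on $I$ we have
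$$w^-\approx e^{-\lambda d},\qquad w^+\approx e^{(J-\lambda)d},\qquad\ell\approx\delta(1+e^d).$$
Balanced values exist by continuity, and they satisfy $\lambda=J/2+O(1/L)$. For them $\|w\|_p\approx e^{JL/2}$, and the medians are within $O(1)$ of the endpoints of $I$. Thus $\mathcal M(N)\approx\delta^{1-J\epsilon/2}$ if $J\ge3$, and $\mathcal M(N)\lesssim L\delta^{1-\epsilon}$ if $J\le2$. So B) holds exactly when $J\epsilon\le2$.
\end{proof}

\begin{example}\label{ex2}
Let $\delta_0=1$ and $\delta_i=e^{-1/\delta_{i-1}}$. Let $\psi'=\delta_i$ on $(-\delta_i^{-1/2},-\delta_{i-1}^{-1/2})$ for $i\ge1$. Then Theorem \ref{main} a) fails on $\Omega_\psi$ for all $k\in\mathbb Z^+$ and $1<p<\infty$.
\end{example}

\begin{proof}
Put $\delta=\delta_i$ with $i$ large. Take $J=1$, $N=(2/p+\delta^{1/4})/\delta$, $b=\log\delta$ and $a=b-\delta^{-1/4}$, and normalize $w(b)=1$. On $(a,b)$ we have $w\approx1$ and $\ell\approx\delta$, so $\|\ell/w\|_{L^{p'}(a,b)}\approx\delta^{1-1/(4p')}$. Evaluating $w$ near the two endpoints of the interval where $\psi'=\delta$ gives
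$$\|w\|_{L^p(-\infty,a)}\gtrsim\exp(\delta^{-1/4}/2),\qquad\|w\|_{L^p(b,\sigma_0)}\gtrsim\delta^{-1}\exp(-\delta_{i-1}^{-1/2}).$$
The left side of \eqref{M} is therefore $\gtrsim\exp\big(\frac1{4p'\delta_{i-1}}-\delta_{i-1}^{-1/2}\big)$, which tends to infinity.
\end{proof}

\end{document}
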